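# Evenly weighted points on the line: a short proof by snake dealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hering and Howard proved that the ring of invariants of evenly weighted points on $\mathbb P^1$ has a squarefree quadratic Gröbner basis, and hence is Koszul. We give a short direct proof, valid over every field and over $\mathbb Z$. If the columns of a semistandard tableau of content $dw$ are dealt to $d$ players in the order $1,\dots,d,d,\dots,1,1,\dots$, then every player receives content $w$. This identifies the classical basis of the ring with the multichains of a poset, and the classical straightening relations form the Gröbner basis.

## 1. Introduction

Let $K$ be a field or $\mathbb Z$. The group scheme $\mathrm{SL}_2$ acts on $K[x_1,y_1,\dots,x_n,y_n]$ through its standard action on each pair $(x_i,y_i)$. For a vector $w=(w_1,\dots,w_n)$ of positive integers, let $(R_w)_d$ consist of the invariants that are homogeneous of degree $dw_i$ in $(x_i,y_i)$ for each $i$. Then
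$$R_w=\bigoplus_{d\ge0}(R_w)_d$$
is the coordinate ring of $(\mathbb P^1)^n/\!/\mathrm{SL}_2$ for the line bundle $\mathcal O(w)$. Let $I_w$ be the ideal of relations among a basis of $(R_w)_1$.

**Theorem 1** (Hering–Howard [HH, Theorem 1.2]). *If all $w_i$ are even, then $R_w$ is generated in degree one, and $I_w$ has a quadratic Gröbner basis with squarefree leading monomials. In particular, $R_w$ is Koszul.*

### Previous work

Generation in lowest degree goes back to Kempe [Ke]. Howard, Millson, Snowden and Vakil [HMSV] proved that $I_w$ is generated by quadrics when the weights are even. I know of two proofs of Theorem 1, and both pass through a toric degeneration.

* Hering and Howard [HH, §§4–5] construct a SAGBI degeneration and identify its polytope with one defined by triangle inequalities. They prove normality by rounding with sequences of signs, and characterize the monomials of minimal norm. An exchange and counting argument then shows that two families of binomials form a Gröbner basis. A theorem of Conca, Herzog and Valla lifts this basis to $R_w$.
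* Manon [Ma, Theorem 1.10 and Remark 1.13] works over $\mathbb C$ and treats a larger class of polytopes, arising from conformal blocks. He develops a category of polytopes with term orders, proves that suitable fiber products preserve squarefree quadratic Gröbner bases, and analyzes the building blocks.

### What is new

The proof below works in $R_w$ itself and consists of two short lemmas. It needs no degeneration, polytope, rounding, fiber product or lifting theorem. The new ingredient is Lemma 3. This single bijection gives both generation in degree one and a normal form in every degree, so that only products of two generators remain to be examined.

The proof also gives more than Theorem 1. It identifies the reduced Gröbner basis, and shows that the initial ideal is generated by the incomparable pairs of an explicit poset (Theorem 2). It applies as well when up to four weights are odd (Corollary 5).

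### Sources of ideas

Dealing a sorted list in the cyclic order $1,\dots,d,1,\dots,d,\dots$ is Sturmfels' sorting method [St, Chapter 14]. Bakshi, Kannan and Subrahmanyam [BKS, §6] likewise start from every $d$-th column of a tableau in a proof of generation in degree one for equal weights. Cyclic dealing, however, does not divide the content equally (see §4).

The snake order was suggested by the alcoves of type $C$. Toric rings of polytopes cut out by such root systems were studied by Lam and Postnikov [LP] and by Payne [Pa]. The reverse lexicographic tie-break in Lemma 4 is the familiar one for Hibi rings [Hi]. No result of these papers is used.

## 2. Notation and the precise statement

A *column* is a pair $(i,j)$ with $1\le i<j\le n$, with top entry $i$ and bottom entry $j$. Columns are partially ordered componentwise. A *tableau* is a weakly increasing sequence of columns $T=(T_1\le\dots\le T_m)$, that is, a semistandard Young tableau with two rows of equal length. Its *content* is the vector recording how often each of $1,\dots,n$ occurs. Put
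$$p_{ij}=x_iy_j-x_jy_i,\qquad p_T=p_{T_1}\cdots p_{T_m}.$$

We quote two standard facts. Both are also used in [HH], and neither involves the weights.

**(A)** The $p_T$, for all tableaux $T$, form a $K$-basis of $K[x_1,y_1,\dots,x_n,y_n]^{\mathrm{SL}_2}$. This is the first fundamental theorem together with the standard basis theorem; see [DP], or [Do, Theorems 2.1 and 2.3].

**(B)** Over a field, the quotient of a polynomial ring by a homogeneous ideal with a quadratic Gröbner basis is Koszul; see [ERT].

Let $\mathcal T_d$ be the set of tableaux of content $dw$. The multidegree of $p_T$ is the content of $T$, so by (A) the $p_T$ with $T\in\mathcal T_d$ form a basis of $(R_w)_d$.

Assume now that all $w_i$ are even, and put $k=(w_1+\dots+w_n)/2$. A tableau in $\mathcal T_d$ has $dk$ columns. Define a partial order on $\mathcal T_1$ by
$$S\preceq T\quad\Longleftrightarrow\quad S_1\le T_1,\quad S_2\ge T_2,\quad S_3\le T_3,\quad S_4\ge T_4,\quad\dots$$
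The ideal $I_w$ is the kernel of
$$\pi\colon K[X_T: T\in\mathcal T_1]\longrightarrow R_w,\qquad X_T\longmapsto p_T .$$
A *chain monomial* is a monomial $X_{T^1}\cdots X_{T^d}$ whose indices form a multichain $T^1\preceq\dots\preceq T^d$.

**Theorem 2.** *The map $\pi$ sends the chain monomials bijectively onto the tableau basis of $R_w$. For the term order of §3.2, the reduced Gröbner basis of $I_w$ consists of one quadric*
$$g_{S,T}=X_SX_T-\sum_{U\preceq V}c^{S,T}_{U,V}\,X_UX_V$$
*for each incomparable pair $\{S,T\}$ in $\mathcal T_1$. Its leading monomial is $X_SX_T$, and its coefficients are integers independent of $K$.*

Incomparable elements are distinct, so these leading monomials are squarefree. Thus Theorem 2 and (B) imply Theorem 1. (For Koszulness over $\mathbb Z$, see §4.)

## 3. The proof

### 3.1. Dealing the columns

Let $d\ge1$. Given $d$ sequences $T^1,\dots,T^d$ of $k$ columns each, interleave them as follows:
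$$Z=\big(\,\underbrace{T^1_1,\dots,T^d_1}_{\text{block }1},\ \underbrace{T^d_2,\dots,T^1_2}_{\text{block }2},\ \underbrace{T^1_3,\dots,T^d_3}_{\text{block }3},\ \dots\big).$$
The inverse operation *deals* the $dk$ columns of $Z$ to $d$ players. The $m$-th column goes to player $\sigma_m$, where $\sigma_1\sigma_2\cdots$ is the infinite word obtained by repeating
$$1\ 2\ \cdots\ d\ \ d\ \cdots\ 2\ 1 .$$

**Lemma 3.** *Interleaving is a bijection from the multichains $T^1\preceq\dots\preceq T^d$ in $\mathcal T_1$ onto $\mathcal T_d$.*

*Proof.* Start with a multichain. Each block of $Z$ is weakly increasing by the definition of $\preceq$. Consecutive blocks meet in two consecutive columns of a single tableau, either $T^d$ or $T^1$. So $Z$ is a tableau, and its content is $dw$.

Conversely, deal a tableau $Z\in\mathcal T_d$. Each hand $T^r$ is a subsequence of $Z$, hence a tableau. The inequalities defining $T^1\preceq\dots\preceq T^d$ hold because each block is weakly increasing. It remains to show that every hand has content $w$.

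Fix $i$ and put $W=w_1+\dots+w_i$. The entries $\le i$ of $Z$ fill the first $a$ places of the top row and the first $b$ places of the bottom row, where $a+b=dW$. Since $W$ is even, the word $\sigma_1\cdots\sigma_{a+b}$ consists of $W/2$ full periods. It is therefore a palindrome, so
$$\sigma_1\cdots\sigma_a\ \sigma_b\cdots\sigma_1\;=\;\sigma_1\cdots\sigma_{a+b}.$$
On the left, the letter $r$ occurs once for each entry $\le i$ of $T^r$. On the right, it occurs $W$ times. So $T^r$ has exactly $w_1+\dots+w_i$ entries $\le i$ for every $i$, and its content is $w$. ∎

### 3.2. The term order

For a column $c=(i,j)$ put $|c|=i+j$. For any list of columns, let $\alpha$ be the sum of $(j-i)^2$ over its columns $(i,j)$. Give the variable $X_T$ the weight
$$\big(\alpha(T),\,|T_1|,\,\dots,\,|T_k|\big)\in\mathbb N^{k+1},$$
and extend weights additively to monomials. Order the variables totally so that $X_S$ precedes $X_T$ whenever $S\prec T$.

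Compare monomials first by degree, and then by weight in the lexicographic order on $\mathbb N^{k+1}$. Break ties reverse lexicographically: at the first variable where the exponents differ, the monomial with the larger exponent is the smaller one. This is a term order.

**Lemma 4.** *If $S,T\in\mathcal T_1$ are incomparable, then $p_Sp_T$ is an integer combination of products $p_Up_V$ with $U\preceq V$ in $\mathcal T_1$ and $X_UX_V<X_SX_T$.*

*Proof.* Consider the $2k$ columns of $S$ and $T$, counted with multiplicity.

*Case 1: two of these columns are incomparable.* They have the form $(h,l)$ and $(i,j)$ with $h<i<j<l$. Apply the Plücker relation
$$p_{hl}\,p_{ij}=p_{hj}\,p_{il}-p_{hi}\,p_{jl}.$$
This preserves content. It lowers $\alpha$ by $2(i-h)(l-j)>0$ in the first term and by $2(j-h)(l-i)>0$ in the second. Repeat in every term that still has two incomparable columns. Since $\alpha$ is a nonnegative integer, the process ends. It expresses $p_Sp_T$ as an integer combination of $p_Z$ with $Z\in\mathcal T_2$ and $\alpha(Z)<\alpha(S)+\alpha(T)$.

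By Lemma 3, each such $Z$ deals into a pair $U\preceq V$ in $\mathcal T_1$. Then $p_Z=p_Up_V$ and $\alpha(U)+\alpha(V)=\alpha(Z)$, so $X_UX_V<X_SX_T$.

*Case 2: the columns are pairwise comparable.* Sort them into a tableau in $\mathcal T_2$ and deal it into $U\preceq V$. Then $p_Sp_T=p_Up_V$, and the total $\alpha$ is unchanged.

Suppose that $\{S_m,T_m\}\ne\{U_m,V_m\}$ as multisets for some $m$, and take the least such $m$. Remove the $2m-2$ columns in earlier positions, which are the same for both pairs of tableaux. Then $U_m,V_m$ are the two smallest remaining columns, while $S_m,T_m$ are a different pair of remaining columns. Since $|c|$ increases strictly with $c$,
$$|U_m|+|V_m|<|S_m|+|T_m|.$$
The earlier coordinates of the two weights agree, so $X_UX_V<X_SX_T$.

If there is no such $m$, then $U\preceq S\preceq V$ and $U\preceq T\preceq V$. Moreover $U\ne S$ and $U\ne T$, because $S$ and $T$ are incomparable. The two monomials have equal weight, and $X_U$ precedes both $X_S$ and $X_T$. The tie-break gives $X_UX_V<X_SX_T$. ∎

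### 3.3. Proof of Theorem 2

If $Z$ is the interleaving of $T^1,\dots,T^d$, then $p_Z=p_{T^1}\cdots p_{T^d}$. By Lemma 3, $\pi$ therefore maps the chain monomials bijectively onto the tableau basis of $R_w$. In particular, $\pi$ is surjective.

For each incomparable pair, Lemma 4 gives a quadric $g_{S,T}\in I_w$ of the stated form, with leading monomial $X_SX_T$. A monomial is divisible by none of these leading monomials exactly when it is a chain monomial.

Divide any $f\in I_w$ by the $g_{S,T}$. They are monic, so this is possible over $\mathbb Z$ too. The remainder lies in $I_w$ and is a combination of chain monomials. Their images under $\pi$ are linearly independent, so the remainder is zero. Hence the $g_{S,T}$ form a Gröbner basis. It is reduced because all its non-leading monomials are chain monomials. ∎

## 4. An example and complements

**Example.** Let $w=(2,2,2,2,2)$, and write $ij$ for the column $(i,j)$. The six elements of $\mathcal T_1$ are
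$$\begin{aligned}
A&=(12,13,23,45,45), & B&=(13,13,24,25,45), & C&=(13,14,24,25,35),\\
D&=(12,14,24,35,35), & E&=(12,12,34,35,45), & F&=(12,13,24,35,45).
\end{aligned}$$
The order is generated by $A,D\prec F\prec B,E$ and $D\prec C\prec B$. The columns of the incomparable pair $C,F$ sort to
$$(12,13,13,14,24,24,25,35,35,45).$$
Cyclic dealing would give the first player $(12,13,24,25,35)$, which has the wrong content. Snake dealing gives $D$ and $B$. Writing $T$ for $X_T$ and putting leading monomials first, the Gröbner basis is
$$CF-DB,\qquad AD-F^2+FE,\qquad BE-F^2+AF,$$
$$AC-FB+F^2-AF,\qquad CE-DF+F^2-FE.$$
These are the five quadrics of the quintic del Pezzo surface.

**Odd weights.** Put $|w|=w_1+\dots+w_n$. If $|w|$ is odd, then $\mathcal T_d$ is empty for odd $d$. So $R_w$ is $R_{2w}$ regraded, and Theorem 1 applies to it, as noted in [HH]. For even $|w|$, the proof above gives the following extension.

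**Corollary 5.** *The conclusions of Theorem 1 hold whenever $|w|$ is even and at most four of the $w_i$ are odd.*

*Proof.* Renumber the points so that the odd weights, if any, occupy positions $1,2$ or positions $1,2,n-1,n$. Then $W=w_1+\dots+w_i$ is even except possibly for $i=1$ and $i=n-1$.

Apart from the integrality of $k$, evenness was used only in the last paragraph of the proof of Lemma 3. In its notation, $b=0$ when $i=1$, and $a=dk$ when $i=n-1$. In either case $a+b=dW$ shows that both $a$ and $b$ are multiples of $d$. Each block gives one column to each player, so each player again receives $a/d+b/d=W$ entries $\le i$. ∎

Pairing odd weights in this way is the compatibility condition of [Ma]. Four cannot be replaced by six, since $w=(1,1,1,1,1,1)$ gives the Segre cubic [HMSV].

**Koszulness over $\mathbb Z$.** For $K=\mathbb Z$ we also have $\operatorname{Tor}^{R_w}_i(\mathbb Z,\mathbb Z)_j=0$ for $i\ne j$. Indeed, these groups are the homology of the degree-$j$ part of the bar complex, which consists of finitely generated free abelian groups. By Theorem 2 and (B), its reduction modulo any prime has homology only for $i=j$. The universal coefficient theorem gives the claim.

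**The Hilbert function.** For completeness, the other theorem of [HH], their Theorem 1.1, follows from the classical Cayley–Sylvester count; no novelty is claimed here. Let $n\ge2$ and let $w$ be arbitrary. The rank of $(R_w)_d$ is $|\mathcal T_d|$, so it may be computed over $\mathbb C$. It vanishes if $d|w|$ is odd. Otherwise it is the multiplicity of weight $0$ minus that of weight $2$ in $\bigotimes_i\operatorname{Sym}^{dw_i}\mathbb C^2$, namely
$$[q^{d|w|/2}]\ \frac{\prod_i(1-q^{dw_i+1})}{(1-q)^{n-1}}
=\sum_{\substack{J\subseteq\{1,\dots,n\}\\ |w_J|<|w|/2}}(-1)^{|J|}\binom{d(|w|/2-|w_J|)+n-|J|-2}{n-2}.$$
Here $|w_J|=\sum_{j\in J}w_j$, and a binomial coefficient is zero if its top entry is less than $n-2$. The degree formula of [HH] is $(n-3)!$ times the coefficient of $d^{n-3}$ in the resulting Hilbert polynomial.
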